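\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{{\bf E}}
\newcommand{\pr}{{\bf P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\sgn}{\mathop{\rm sign}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}

\newtheorem{theo}{Theorem}
\newtheorem{lemo}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}

\title{Which multi-house weighted majority games have an asymptotic value?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every weighted majority game with infinitely many players has an asymptotic
Shapley value, but a game with two houses need not have one. We give a necessary
and sufficient condition for the value to exist. It covers any number of houses,
any rule for combining their decisions, and arbitrary atomic and non-atomic
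weights. For two houses, the condition reduces to four elementary relations
between the weights and the quotas. The proof uses a joint version of Neyman's
renewal theorem for sampling without replacement and an analogue, for processes
with exchangeable increments, of Kesten's theorem on hitting points in the plane.
\end{abstract}

\section{Introduction and main results}

A bill before a bicameral parliament, or a merger requiring the consent of
several classes of shareholders, is adopted when its supporters reach a quota in
each of several ``houses''. The electorate often consists of some large voters
and an ``ocean'' of individually negligible ones. To measure voting power in such
a body, one splits the ocean into many small voters, computes the Shapley value
and passes to the limit. The outcome is meaningful only if it does not depend on
how the splitting is done. Our aim is to determine when that is so.

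The standard formalization is due to Kannai~\cite{Ka66}, see also~\cite{AuSh74}.
A game is a real function $v$ on the Borel subsets of $I=[0,1]$ with
$v(\emptyset)=0$. Let $\Pi$ be a finite Borel partition of~$I$ and $S$ a union of
its cells. Let the cells join a coalition in a uniformly random order, and denote
by $\psi_\Pi v(S)$ the expected sum of the increments of $v$ caused by the cells
in~$S$. A sequence $\{\Pi_n\}$ is {\em $S$-admissible} if each partition refines
the previous one, $S$ is a union of cells of $\Pi_1$, and any two points are
eventually separated. The game has {\em asymptotic value} $\varphi v$ if
$\psi_{\Pi_n}v(S)\to\varphi v(S)$ for every Borel $S$ and every $S$-admissible
sequence.

A {\em house} is a finite positive measure $\mu_j$ on $I$, together with a quota
$q_j\in(0,\mu_j(I))$ and a decision rule $h_j(x)=\ind(x\ge q_j)$ or
$h_j(x)=\ind(x>q_j)$. We consider the {\em compound games}
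\begin{equation}\label{game}
v(S)=f\bigl(h_1(\mu_1(S)),\ldots,h_k(\mu_k(S))\bigr),
\end{equation}
where $f:\{0,1\}^k\to\R$ is any function with $f(0)=0$. When $f$ is the product
of its arguments, $v$ is the {\em $k$-house weighted majority game}.

The case $k=1$ has a long history, beginning with the oceanic games of Milnor and
Shapley~\cite{MiSh78}. The asymptotic value exists for purely atomic measures by
a theorem of Berbee~\cite{Be81}. Neyman proved its existence for non-atomic
measures~\cite{Ne81,Ne82}, and finally for all measures~\cite{Ne88}. For $k=2$
existence can fail already in the non-atomic case, where equal quotas and the
quota $1/2$ are known to play a special role; see~\cite{NeTa79,NeSm04} and the
survey~\cite{Ne02}. The closest work to ours is that of Neyman and
Smorodinsky~\cite{NeSm04}. They proved that infinitely many atoms of sufficient
variety guarantee existence in a class of non-smooth games that includes the
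two-house ones. As far as we know, no necessary and sufficient condition has been
available for general measures, even when $k=2$.

Theorem~\ref{T1} below gives such a condition for all the games~\eqref{game},
together with a formula for the value. Corollary~\ref{C1} makes it explicit for
two houses, and Corollary~\ref{C2} shows exactly how much variety the atoms must
have for the value to exist at all quotas. Theorem~\ref{T2} is the probabilistic
fact that explains the role of the atoms.

We need some notation. Call a house {\em oceanic} if $\mu_j$ has a non-zero
non-atomic part, and rescale $\mu_j$ and $q_j$ so that this part is a probability
measure. Let $\nu_1,\ldots,\nu_r$ be the {\em distinct} probability measures
obtained in this way. We call them the {\em oceans}, and write $\nu_{\rho(j)}$
for the ocean of house~$j$. Put $d_j:=1$ for oceanic houses and $d_j:=0$ for the
others. Let $s_1,s_2,\ldots$ be an infinite sequence of distinct points that
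includes all the atoms of all the $\mu_j$, and set $a_{ij}:=\mu_j(\{s_i\})\ge0$.

A {\em state} is a pair $\om=(t,A)$ with $t\in(0,1)$ and $A\subset\N$. It
represents a coalition made of the fraction $t$ of every ocean and the points
$s_i$, $i\in A$. Its complement is $\om^*:=(1-t,\N\setminus A)$, and its weight in
house $j$ is
\[
x_j(\om):=d_jt+\sum_{i\in A}a_{ij}.
\]
House $j$ is {\em tied} at $\om$ if it is oceanic and $x_j(\om)=q_j$. For
$Q\subset\{1,\ldots,r\}$, let $v_\om(Q)$ be the value of $f$ when its $j$th
argument is $\ind(\rho(j)\in Q)$ for the tied houses and $h_j(x_j(\om))$ for all
the others. Thus the {\em local game} $v_\om$ describes the ways in which the ties
can be resolved. Its symmetrization is
\[
\bar v_\om(Q):=\tfrac12\bigl(v_\om(Q)+v(I)-v_{\om^*}(Q^c)\bigr).
\]

Call $Q$ {\em separable} if the convex hulls of $\{\nu_\rho:\rho\in Q\}$ and
$\{\nu_\rho:\rho\notin Q\}$ are disjoint. An ordering $\pi$ of $\{1,\ldots,r\}$ is
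{\em feasible} if all its initial segments are separable. For a function $u$ on
the subsets of $\{1,\ldots,r\}$, define the signed measure
\[
m(u,\pi):=\sum_{\rho=1}^r
\bigl(u(Q_\rho\cup\{\rho\})-u(Q_\rho)\bigr)\nu_\rho ,
\]
where $Q_\rho$ is the set of predecessors of $\rho$ in~$\pi$. We say that $u$ is
{\em order-free} if this measure is the same for all feasible $\pi$, and then
denote it by $m(u)$. When the oceans are linearly independent, all orderings are
feasible, and being order-free means that $u-u(\emptyset)$ is additive.

Finally, let $U_1,U_2,\ldots$ be i.i.d.\ uniform on $(0,1)$, and put
\[
A(t):=\{i:U_i\le t\},\qquad \om(t):=(t,A(t)),\qquad
X_j(t):=d_jt+\sum_i a_{ij}\ind(U_i\le t).
\]
Denote by $\Delta_i$ the jump of $f(h_1(X_1(t)),\ldots,h_k(X_k(t)))$ at $t=U_i$.

\begin{theo}\label{T1}
The game~\eqref{game} has an asymptotic value if and only if, with probability
one, $\bar v_{\om(t)}$ is order-free for all $t\in(0,1)$. In that case
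\begin{equation}\label{value}
\varphi v(S)=\sum_{i:\,s_i\in S}\E\Delta_i
+\E\sum_{0<t<1}m(\bar v_{\om(t)})(S).
\end{equation}
\end{theo}

The last sum has at most $2k$ non-zero terms. The first term in~\eqref{value}
is the power of the large voters and the second that of the oceans. When houses
with different oceans reach their quotas at the same moment, the order in which
they do so in a finite game is decided by the fine structure of the partition.
The theorem says that the value exists exactly when this order is immaterial once
each coalition is paired with its complement.

For two houses the answer can be stated without probability or rescaling.

\begin{coro}\label{C1}
Let $\mu=(\mu_1,\mu_2)$ and $q=(q_1,q_2)$, and let $d\in\R^2$ be the total mass of
the non-atomic part of~$\mu$. The two-house weighted majority game fails to have
an asymptotic value if and only if all of the following hold:

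\smallskip
{\rm (a)} the non-atomic parts of $\mu_1$ and $\mu_2$ are linearly independent;

{\rm (b)} $\mu(\{s\})$ is a multiple of $d$ for all but finitely many $s$;

{\rm (c)} $q=td+\mu(A)$ for some $t\in(0,1)$ and some, possibly empty, set $A$ of
atoms;

{\rm (d)} $q\ne\mu(I)/2$.
\end{coro}

Returning to the rescaled measures, call two oceanic houses $j$ and $l$
{\em similar} if $a_{ij}=a_{il}$ for all but finitely many~$i$.

\begin{coro}\label{C2}
Fix the measures $\mu_1,\ldots,\mu_k$.

\smallskip
{\rm (i)} The game~\eqref{game} has an asymptotic value for all quotas and all
$f$ if and only if no two houses with different oceans are similar.

{\rm (ii)} In any case, it has an asymptotic value for all $f$ whenever the vector
of quotas lies outside a certain finite union of hyperplanes.

{\rm (iii)} If the $\mu_j$ are non-atomic probability measures and all the quotas
equal $1/2$, then the $k$-house weighted majority game has an asymptotic value if
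and only if $\mu_1,\ldots,\mu_k$ lie on one straight line.
\end{coro}

Part~(i) requires neither that the houses have different atoms nor that the
ratios $a_{ij}/a_{il}$ stay away from one. Part~(iii) shows that central symmetry,
which is the classical necessary condition for the core of a market
game~\cite{Ha77}, is not sufficient here: four measures forming a parallelogram
give a game with no asymptotic value.

Similarity enters through our second main result. It implies that houses which
are not similar are a.s.\ never tied at the same moment.

\begin{theo}\label{T2}
Let $(a_{i1},a_{i2})$, $i\ge1$, be a summable sequence in $[0,\infty)^2$ with
$a_{i1}\ne a_{i2}$ for infinitely many $i$, and let
\[
X(t)=(t,t)+\sum_i(a_{i1},a_{i2})\ind(U_i\le t).
\]
Then $\pr(X(t)=q\mbox{ for some }t\in(0,1))=0$ for every $q\in\R^2$.
\end{theo}

\begin{rema}\rm
The process $X$ has exchangeable increments in the sense of~\cite{Kal73}. For
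L\'evy processes, hitting single points was studied by Kesten~\cite{Ke69}; for
creeping of bivariate subordinators through curves, see~\cite{ChPe22}. Our proof
uses no potential theory. It rests on exchanging pieces of the path and on the
Littlewood--Offord inequality.
\end{rema}

\section{Proofs}

Besides Lyapunov's convexity theorem, we will use the following known results.
Absolute constants are denoted by $C_0$.

\smallskip
(N) (Neyman~\cite{Ne82}.) For every $\ep>0$ there is an $\eta>0$ with the following
property. Let finitely many weights $w_c\in[0,\eta]$ with sum one be arranged in a
uniformly random order, let $q\in[\ep,1-\ep]$, and let $c^*$ be the first element
at which the partial sum exceeds~$q$. Then $\sum_c|\pr(c^*=c)-w_c|\le\ep$.
Lowering $q$ slightly, one gets the same with ``reaches'' in place of ``exceeds''.

\smallskip
(B) (Berbee~\cite{Be81}.) If $d_j=0$ and $a_{ij}>0$ for infinitely many $i$, then
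a.s.\ $X_j(U_i-)\le q_j\le X_j(U_i)$ for some~$i$.

\smallskip
(C) Let $\xi_i$ be i.i.d.\ Bernoulli$(p)$ with $0<p<1$, let $\sum|b_i|<\infty$, and
put $T=\sum b_i\xi_i$. By the Kolmogorov--Rogozin inequality~\cite{Ro61}, for
$0<\lambda\le\lambda'$ the probability that $T$ lies in a given interval of length
$\lambda'$ is at most
\[
C_0\lambda'\Bigl(p(1-p)\sum\min(b_i^2,\lambda^2)\Bigr)^{-1/2}.
\]
If $p=1/2$ and at least $D$ of the $b_i$ are non-zero, then
$\pr(T=x)\le D^{-1/2}$ for every $x$~\cite{Er45}. If infinitely many $b_i$ are
non-zero, then $T$ has no atoms, by L\'evy's theorem on infinite convolutions. In
particular, both inequalities in (B) are a.s.\ strict.

\smallskip
The next lemma is used in the proofs of both theorems.

\begin{lemo}\label{L1}
Let $Z(t)=t+\sum_i z_i\ind(U_i\le t)$ with summable $z_i\ge0$. For any $x$ and $i$:

{\rm (a)} $\pr(Z(U_i-)\le x\le Z(U_i))\le z_i$, and a.s.\
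$x\notin\{Z(U_i-),Z(U_i)\}$;

{\rm (b)} $\pr(Z(t)=x\mbox{ for some $t$ with }|t-U_i|\le\delta)\le2\delta$.
\end{lemo}

\begin{proof}
Condition on all the $U_l$ with $l\ne i$, and let $Z_i$ be $Z$ with its $i$th term
omitted. This function increases at least at unit rate, and a.s.\
$Z(U_i-)=Z_i(U_i)$. That gives~(a). In~(b) we may assume $t\ne U_i$. Then either
$t$ is the unique solution of $Z_i(t)=x$ and $U_i\in(t,t+\delta]$, or $t$ is the
unique solution of $Z_i(t)=x-z_i$ and $U_i\in[t-\delta,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We will use Theorem~\ref{T2}, whose proof at the end of the paper is independent
of the present one. We first derive an approximation for $\psi_{\Pi_n}v$ along an
arbitrary admissible sequence, which gives sufficiency. We then apply it to
specially constructed sequences to get necessity.

Reversing the random order shows that $v$ and $v^*(S):=v(I)-v(I\setminus S)$ have
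the same Shapley values. The game $v^*$ is a compound game in the {\em dual
houses}, which have measures $\mu_j$, quotas $q_j^*:=\mu_j(I)-q_j$ and decision
rules $1-h_j(\mu_j(I)-x)$. The local games of $(v+v^*)/2$ are the $\bar v_\om$, and
the substitution $U_i\mapsto1-U_i$ shows that $\E\Delta_i$ is the same for $v$
and~$v^*$. So we replace $v$ by $(v+v^*)/2$. From now on the list of houses is
closed under duality, $v_\om=\bar v_\om$, and
\begin{equation}\label{selfdual}
v_{\om^*}(Q)=v(I)-v_\om(Q^c).
\end{equation}

Let $\tau_j\in(0,1)$ be the time at which $h_j(X_j(t))$ changes from $0$ to~$1$.
For an oceanic house let $K_j$ be the event that $X_j$ takes the value $q_j$; for
the other houses let $K_j$ be empty. By Lemma~\ref{L1}(a) and (B), the following
holds a.s. On $K_j$ the time $\tau_j$ is none of the $U_i$. Outside $K_j$ one has
$\tau_j=U_i$ for some $i$, and then $X_j(U_i-)<q_j<X_j(U_i)$ unless $\mu_j$ has
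finite support.

Fix an $S$-admissible sequence $\{\Pi_n\}$. Below, ``w.h.p.'' means outside an
event whose probability tends to zero as $n\to\infty$. Since the oceans have no
atoms and the partitions are nested and separate points,
\begin{equation}\label{mesh}
\max_{c\in\Pi_n}\nu_\rho(c)\to0,\qquad \rho=1,\ldots,r.
\end{equation}
As in~\cite{MiSh78}, we generate the random order by uniform arrival times. A cell
containing some of the points $s_i$ arrives at the time $U_i$ with the least
such~$i$. The other cells receive further independent uniform times. Let $C_n(t)$
be the union of the cells that have arrived by time~$t$. For each fixed $i$, the
point $s_i$ arrives at time $U_i$ for all large~$n$. By~\eqref{mesh}, Chebyshev's
inequality and monotonicity in $t$, we have, uniformly in $t$ and in probability,
\begin{equation}\label{LLN}
\nu_\rho(C_n(t))\to t,\qquad \nu_\rho(C_n(t)\cap S)\to t\nu_\rho(S),\qquad
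\mu_j(C_n(t))\to X_j(t).
\end{equation}
Let $c_{n,j}$ be the {\em pivot} of house $j$, that is, the cell whose arrival
changes the decision of that house. It follows from~\eqref{LLN} that its arrival
time tends to $\tau_j$ in probability, and that on $\{\tau_j=U_i\}$ it is w.h.p.\
the cell containing~$s_i$. (If $\mu_j$ has finite support, then
$\mu_j(C_n(t))=X_j(t)$ for all large $n$.)

Several houses can have the same pivot. To order them, join the successive values
of $(\mu_j(C_n(t)))_j$ by segments. Say that house $j$ {\em switches} at the first
point of this path with $j$th coordinate $q_j$ if $h_j(q_j)=1$, and at the last
such point if $h_j(q_j)=0$. Among houses switching at the same point, put those
with $h_j(q_j)=1$ first, and order by index within each type. The resulting order
is consistent with that of the pivots. Hence, if $\gamma_{n,j}$ is the increment of
$f$ when house $j$ switches, then
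\begin{equation}\label{psi}
\psi_{\Pi_n}v(S)=\sum_j\E\,\gamma_{n,j}\ind(c_{n,j}\subset S).
\end{equation}
We need to know that on $K_j$ the two factors here are asymptotically
independent. This will follow from the next extension of~(N). For numbers or
vectors $w_c$ indexed by elements $c$, we write $w(S):=\sum_{c\in S}w_c$.

\begin{lemo}\label{L2}
For any $k\ge1$ and $\ep\in(0,1/2)$ there is an $\eta>0$ with the following
property. Let finitely many elements $c$ carry vectors
$(w_c,x_c)\in[0,\eta]\times\R^k$ with $\sum w_c=1$, and let $q\in[\ep,1-\ep]$ and
$z\in\R^k$. Arrange the elements in a uniformly random order and join the partial
sums by segments. Let $(q,x^*)$ be the first {\rm(}respectively, last{\rm)} point
of this path with first coordinate~$q$. Let $c^*$ be the first element at which the
partial sum of the $w_c$ reaches {\rm(}respectively, exceeds{\rm)}~$q$. Put
$\sigma:=(\sgn(x^*_l-z_l))_{l\le k}\in\{-1,0,1\}^k$. Then, for any set $S$ of
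elements and any function $g$ with $|g|\le1$,
\[
\bigl|\E\,g(\sigma)\bigl(\ind(c^*\in S)-w(S)\bigr)\bigr|\le\ep.
\]
Moreover, $\pr(\sigma_l=0)\le\ep$ if there are at least $1/\eta$ disjoint pairs
$\{c,c'\}$ for which $(w_c,x_{c,l})$ and $(w_{c'},x_{c',l})$ are linearly
independent.
\end{lemo}

\begin{proof}[Proof of Lemma~\ref{L2}]
Give the elements i.i.d.\ uniform arrival times. For $0<h\le\ep/2$, let $C$ be the
set of elements arriving before $q-h$, and $W$ the set of those arriving in
$[q-h,q+h]$. Let $\mathcal G$ be the $\sigma$-field generated by $C$ and~$W$. For
fixed $h$ and $\eta\to0$, the differences
\[
w(C)-(q-h),\qquad w(W)-2h,\qquad w(W\cap S)-2hw(S)
\]
tend to zero in probability, uniformly in all the data. Given $\mathcal G$, the
order within $W$ is uniform. So (N), applied to $W$, shows that
$\pr(c^*\in S\,|\,\mathcal G)-w(S)\to0$ in the same sense. For the first assertion
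it is therefore enough to show that, for small $h$ and then small $\eta$, each
$\sigma_l$ equals a $\mathcal G$-measurable variable with probability close to one.

Fix $l$ and put $p_c:=(w_c,x_{c,l})$. Define a linear form by
$\ell(w,x):=x-bw$, where $b$ is chosen so that $\ell(p(W))=0$; take $b=0$ on the
negligible event $w(W)=0$. Set
\[
V:=\sum_{c\in W}\ell(p_c)^2,\qquad \Xi:=\ell(p(C))-\ell(q,z_l).
\]
Both are $\mathcal G$-measurable. Suppose that $w(C)<q<w(C)+w(W)$. Then
$x_l^*-z_l=\ell(q,x_l^*)-\ell(q,z_l)$ differs from $\Xi$ by at most the largest
absolute partial sum of the numbers $\ell(p_c)$, $c\in W$, in their random order.
These numbers add up to zero, so the conditional second moment of that maximum is
at most $C_0V$. (For the partial sums $\Sigma_i$, apply Doob's inequality to the
martingale $\Sigma_i/(|W|-i)$, $i\le|W|/2$, and then reverse the order.) Thus
$\sigma_l=\sgn\Xi$ if $V=0$. If $\Xi^2>RV$, then $\sigma_l=\sgn\Xi\ne0$ with
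conditional probability at least $1-C_0/R$. It remains to prove that, for each
$R\ge1$ and uniformly in the data,
\begin{equation}\label{anti}
\pr(V>0,\ \Xi^2\le RV)\to0\qquad\mbox{as }h\to0.
\end{equation}

Fix integers $M$ and $N$. For small $h$, choose $MN$ disjoint time intervals of
length $2h$ outside $[q-h,q+h]$, and divide them into $M$ groups of~$N$. For one
group, let $W_1,\ldots,W_N$ be the sets of elements arriving in its intervals, and
let $W_0:=W$. The $2\times2$ matrices $T_i:=\sum_{c\in W_i}p_cp_c^\top$,
$0\le i\le N$, are exchangeable. If $T$ is their sum and $T^+$ its pseudoinverse,
then $\sum_i\tr(T^+T_i)\le2$, whence $\E\tr(T^+T_0)\le2/(N+1)$. Also
$T_0\le\tr(T^+T_0)\,T$ as quadratic forms. So with probability at least
$1-4/(N+1)$ we have $T_0\le T_1+\cdots+T_N$, and then the sum of $\ell(p_c)^2$ over
the group is at least~$V$. Taking all the groups together, we get
\begin{equation}\label{many}
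\sum_{c\notin W}\min\bigl(\ell(p_c)^2,V\bigr)\ge MV
\end{equation}
with probability at least $1-4M/(N+1)$.

The form $\ell$, the number $V$ and the event~\eqref{many} depend on $W$ only.
Given $W$, the indicators $\ind(c\in C)$, $c\notin W$, are i.i.d.\ with a parameter
in $[\ep/2,1-\ep/2]$. By (C) with $\lambda=V^{1/2}$ and $\lambda'=2(RV)^{1/2}$, the
probability in~\eqref{anti} is at most
\[
\frac{4M}{N+1}+C_0\Bigl(\frac R{\ep M}\Bigr)^{1/2}.
\]
Choosing $M$ and then $N$ large proves~\eqref{anti}.

Under the additional assumption, $V=0$ implies that none of the given pairs lies
in~$W$. This has probability at most $(1-4h^2)^{1/\eta}$, which gives the second
assertion.
\end{proof}

Let $\sigma_{n,j}$ be the vector of signs of the differences $\mu_l-q_l$, over all
houses $l$, at the point of the path where house $j$ switches.

\begin{lemo}\label{L3}
Let house $j$ be oceanic, and let $E\subset K_j$ be an event determined by
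$\{U_i\}$. Then, for any function $g$,
\[
\E\bigl[g(\sigma_{n,j})\bigl(\ind(c_{n,j}\subset S)-\nu_{\rho(j)}(S)\bigr);E\bigr]\to0.
\]
If house $l$ is oceanic and $\rho(l)\ne\rho(j)$, then on $K_j$ the $l$th component
of $\sigma_{n,j}$ is w.h.p.\ non-zero.
\end{lemo}

\begin{proof}[Proof of Lemma~\ref{L3}]
By Lemma~\ref{L1}(b) and Markov's inequality, for any $\lambda>0$ and $i_0\ge1$,
\[
\pr\Bigl(K_j,\ \sum_i a_{ij}\ind(|U_i-\tau_j|\le\delta)>\lambda\delta\Bigr)
\le2i_0\delta+\frac2\lambda\sum_{i>i_0}a_{ij}.
\]
So on $K_j$ the total size of the jumps of $X_j$ within distance $\delta$ of
$\tau_j$ is $o(\delta)$ in probability as $\delta\to0$.

Fix a small $\ep>0$ and take the $\eta$ given by Lemma~\ref{L2} for $\ep/2$. Cut
the time axis by a grid of span~$\delta$. By averaging over shifts, we can place
the grid so that $\tau_j$ is within $\ep\delta$ of it with probability at
most~$2\ep$. Let $\mathcal G_n$ be the $\sigma$-field recording the grid interval
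in which each cell of $\Pi_n$ arrives. Let $W$ be the union of the cells arriving
in the same interval as $c_{n,j}$, and $C$ the union of those arriving in earlier
intervals. Both are $\mathcal G_n$-measurable. Let $G_n\in\mathcal G_n$ be the event
that every cell in $W$ has $\mu_j$-measure at most $\eta\mu_j(W)$ and
\[
\frac\ep2\le\frac{q_j-\mu_j(C)}{\mu_j(W)}\le1-\frac\ep2,\qquad
\Bigl|\frac{\mu_j(W\cap S)}{\mu_j(W)}-\nu_{\rho(j)}(S)\Bigr|\le\ep.
\]
By the bound on the jumps, \eqref{mesh} and~\eqref{LLN}, we have
$\pr(K_j\setminus G_n)\le3\ep$ if $\delta$ is small and then $n$ is large.

For such $\delta$ and $n$, the event $E$ also differs from an event in
$\mathcal G_n$ by a set of probability at most~$\ep$. Indeed, it can be
approximated by a finite union of boxes in finitely many of the~$U_i$. On $G_n$,
apply Lemma~\ref{L2} conditionally on $\mathcal G_n$ to the cells in $W$, with
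\[
w_c=\mu_j(c)/\mu_j(W),\qquad x_{c,l}=\mu_l(c),\qquad z_l=q_l-\mu_l(C).
\]
The expectation in question is then at most $C_0\ep\max|g|$ in absolute value.
This proves the first assertion.

For the second, it suffices to show that the largest number of disjoint pairs of
cells of $\Pi_n$ with linearly independent vectors $(\mu_j(c),\mu_l(c))$ tends to
infinity. Then every grid interval of length $\delta$ w.h.p.\ receives at least
$1/\eta$ such pairs, and Lemma~\ref{L2} applies. Suppose this number stays bounded
along a subsequence. After discarding boundedly many cells, the remaining vectors
lie on one line through the origin. The partitions generate the Borel
$\sigma$-field, so by~\eqref{mesh} any Borel set containing none of the $s_i$ can
be approximated in $(\mu_j+\mu_l)$-measure by unions of the remaining cells.
Hence all the vectors $(\nu_{\rho(j)}(O),\nu_{\rho(l)}(O))$, $O\subset I$, are
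parallel to $(1,1)$. This contradicts $\rho(l)\ne\rho(j)$.
\end{proof}

We can now evaluate~\eqref{psi}. Put $\nu:=(\nu_1,\ldots,\nu_r)$, let
$H\subset\R^r$ be the linear span of the range of $\nu$, and let
$e:=(1,\ldots,1)\in H$. The hyperplanes $\{x_\rho=0\}$ of $H$ are distinct. By the
separation theorem, $Q$ is separable if and only if some $x\in H$ is positive on
$Q$ and negative on~$Q^c$.

Group the houses according to the value of~$\tau_j$. W.h.p.\ the groups switch one
after another in the order of these values. A group with $\tau_j=U_i$ w.h.p.\
contributes $\Delta_i\ind(s_i\in S)$ to
$\sum_j\gamma_{n,j}\ind(c_{n,j}\subset S)$.

Any other group consists of the houses tied at $\om(\tau)$, for a time $\tau$ that
is none of the~$U_i$. By Theorem~\ref{T2} these houses are a.s.\ similar. Choose
$i_0$ such that $a_{ij}=a_{il}$ for $i>i_0$ whenever $j$ and $l$ are similar. For
large $n$ and $t$ near $\tau$, the set $C=C_n(t)$ contains exactly those $s_i$,
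$i\le i_0$, for which $i\in A(\tau)$. Therefore
\[
u:=\sum_i a_{ij}\bigl(\ind(s_i\in C)-\ind(i\in A(\tau))\bigr)-\tau
\]
is the same for all the houses $j$ in the group, and
\begin{equation}\label{inH}
\mu_j(C)-q_j=x_{\rho(j)},\qquad\mbox{where}\quad x:=\nu(C)+ue\in H.
\end{equation}
This relation extends by linearity to the interpolated path, along which $x$ is
non-decreasing in each coordinate.

By~\eqref{inH}, houses of the group that share an ocean switch in an order
determined by their decision rules and indices. By the second part of
Lemma~\ref{L3}, w.h.p.\ no house of the group switches at a point where another
one, with a different ocean, is exactly at its quota. So w.h.p.\ the houses sharing
an ocean switch consecutively. Also, a house $l$ of the group with
$\rho(l)\ne\rho(j)$ precedes $j$ exactly when the $l$th component of
$\sigma_{n,j}$ is positive. Thus on $K_j$ the increment $\gamma_{n,j}$ is w.h.p.\ a
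fixed function of $\sigma_{n,j}$ and the signs of the differences $\tau_l-\tau_j$.
The first part of Lemma~\ref{L3} now gives
\[
\E[\gamma_{n,j}\ind(c_{n,j}\subset S);K_j]
=\nu_{\rho(j)}(S)\,\E[\gamma_{n,j};K_j]+o(1).
\]

Extend the path of $x$ by rays in the directions $-e$ and $e$, and perturb it to a
strictly increasing path in general position in~$H$. It then crosses the
hyperplanes one at a time, in a feasible order $\pi_{n,\tau}$. In this order the
oceans of the group appear as their houses switch, and $v_{\om(\tau)}$ does not
depend on the other oceans. So w.h.p.\ the sum of $\gamma_{n,j}\nu_{\rho(j)}$ over
the group equals $m(v_{\om(\tau)},\pi_{n,\tau})$. We have proved that
\begin{equation}\label{main}
\psi_{\Pi_n}v(S)=\sum_{i:\,s_i\in S}\E\Delta_i
+\E\sum_\tau m(v_{\om(\tau)},\pi_{n,\tau})(S)+o(1),
\end{equation}
where $\tau$ runs over the times at which some house is tied. Sufficiency
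and~\eqref{value} follow.

\medskip
We turn to necessity. The idea of destroying convergence by means of a few
relatively large cells goes back to the treatment of market games
in~\cite{AuSh74,Ha77}.

Regard $v_\om$ as the step function $x\mapsto v_\om(\{\rho:x_\rho>0\})$ on~$H$. To a
polygonal path that crosses the hyperplanes one at a time, assign the sum over its
crossings of the jump of $v_\om$ multiplied by the corresponding~$\nu_\rho$. For a
feasible $\pi$, the measure $m(v_\om,\pi)$ is such a sum along a path from $-e$
to~$e$. A closed path can be contracted by a homotopy in general position, which
avoids the faces of codimension three or more of the hyperplane arrangement. The
sum then changes only when the path crosses a face of codimension two, and it
changes by the sum along a small loop around that face. So $v_\om$ is order-free if
all these small loops have sum zero.

Fix a relatively open face of codimension two, a point $z$ in it, and a vector
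$\zeta\in H$ with distinct coordinates. For small $\al>0$, let $\pi^\pm$ be the
ordering of the oceans by decreasing values of
\begin{equation}\label{ratios}
\frac{z_\rho\pm\al^2\zeta_\rho}{1+\al\zeta_\rho}.
\end{equation}
These values are separated by at least a constant times~$\al^2$. The orderings do
not depend on the small $\al$, or on positive rescalings of $z$ and~$\zeta$. They
differ only in that the block $\{\rho:z_\rho=0\}$ is reversed, and they correspond
to the two ways of going around the face. Hence the sum along the small loop is,
up to sign,
\[
\Gamma_\om:=m(v_\om,\pi^+)-m(v_\om,\pi^-).
\]
Assume that $v$ has an asymptotic value, and fix an oceanic house~$j$. It suffices
to show that $\Gamma_{\om(\tau_j)}=0$ a.s.\ on~$K_j$.

Take a finite $J\subset\N$ and a non-empty proper subset $B\subset J$. Choose
$y_i\in H$, $i\in J$, such that $y(B)=z$ and $y(J)=0$, and such that $y(B')$ has
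distinct coordinates for every $B'\subset J$ other than $\emptyset$, $J$, $B$ and
$J\setminus B$. A generic choice will do, since for such $B'$ the map
$y\mapsto y(B')$ remains onto $H$ under the two constraints. Fix $i'\in B$ and
$i''\in J\setminus B$. Put $\al_n:=10^{-n}$, $\theta_n:=(-1)^n\al_n^2$ and
$e_n:=e+\al_n\zeta$, and define
\[
y_{n,i'}:=y_{i'}-(q_j-\theta_n)\zeta,\qquad
y_{n,i''}:=y_{i''}-(q_j^*+\theta_n)\zeta .
\]
Let $y_{n,i}:=y_i$ for the other $i\in J$, and $y_{n,i}:=0$ for $i\notin J$. Then
$y_n(J)=-\mu_j(I)\zeta$. Set
\[
Y_n(t):=y_n(A(t)\cap J)+X_j(t)\zeta,\qquad Y(t):=\lim_{n\to\infty}Y_n(t).
\]
When $A(t)\cap J$ equals $\emptyset$, $J$, $B$ or $J\setminus B$, the vector $Y(t)$
is, respectively,
\[
X_j(t)\zeta,\quad (X_j(t)-\mu_j(I))\zeta,\quad z+(X_j(t)-q_j)\zeta,\quad
-z+(X_j(t)-q_j^*)\zeta .
\]
So, if $\zeta$ is small enough, $Y(t)$ has distinct coordinates for all
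$t\in(0,1)$, except possibly in the two cases
\begin{equation}\label{cases}
A(t)\cap J=B,\ \ X_j(t)=q_j\qquad\mbox{and}\qquad
A(t)\cap J=J\setminus B,\ \ X_j(t)=q_j^*.
\end{equation}

We now construct partitions for which $\nu(C_n(t))$ deviates from the diagonal
according to~$Y_n$. Split $I\setminus\{s_1,s_2,\ldots\}$ into sets $I_1,\ldots,I_p$
whose $\nu$-measures span~$H$. By Lyapunov's theorem there are $I_l'\subset I_l$
with $\nu(I_l')=\nu(I_l)/2$. Let $S$ be any one of the~$I_l'$. Choose $\kappa_i>0$
with $\sum\kappa_i\le1$ and $\sup_i a_{ij}/\kappa_i<\infty$. By Lyapunov's theorem
again, there are disjoint subsets $O_{n,i}$, $n,i\ge1$, of
$\bigcup_l(I_l\setminus I_l')$ with
\[
\nu(O_{n,i}\cap I_l)=\al_n\kappa_i\nu(I_l),\qquad l=1,\ldots,p.
\]
The measures of the subsets of $O_{n,i}$, divided by $\al_n\kappa_i$, include all
the vectors $\sum_l\lambda_l\nu(I_l)$ with $\lambda_l\in[0,1]$. These cover a
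neighbourhood in $H$ of $(\frac12-\frac19)e$. The set
$P_{n,i}:=\{s_i\}\cup\bigcup_{n'>n}O_{n',i}$ has $\nu$-measure $\al_n\kappa_ie/9$.
Hence, after multiplying $z$, $\zeta$ and the $y_i$ by one small positive constant,
we can find for all $n$ and $i$ a set $D_{n,i}$ such that
\[
P_{n,i}\subset D_{n,i}\subset P_{n,i}\cup O_{n,i},\qquad
\nu(D_{n,i})=\al_n\bigl(y_{n,i}+a_{ij}\zeta+\tfrac12\kappa_ie_n\bigr).
\]

Take an increasing sequence $i_n\ge\max J$ with
$\sum_{i>i_n}\kappa_i=o(\al_n^3)$. Let $\Pi_n$ consist of the cells $D_{n,i}$ for
$i\le i_n$, the single cell $\bigcup_{i>i_n}P_{n,i}$, and a finite partition of the
rest of~$I$. We take the last one to have cells of diameter at most $1/n$ and to
refine both $\Pi_{n-1}$ and $\{S,I\setminus S\}$ there. We also take it so fine that
the sum of $\nu(c)(\ind(c\subset C_n(t))-t)$ over its cells is $o(\al_n^3)$,
uniformly in $t$ and in probability. The sequence $\{\Pi_n\}$ is $S$-admissible.
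Since
\[
\sum_i a_{ij}(\ind(U_i\le t)-t)=X_j(t)-t\mu_j(I),
\]
we obtain, with an error term of the same kind,
\begin{equation}\label{path}
\nu(C_n(t))=te+\al_nY_n(t)+\al_n\chi(t)e_n+o(\al_n^3),
\end{equation}
where $\chi(t):=\frac12\sum_i\kappa_i(\ind(U_i\le t)-t)$.

Consider a time $\tau$ in~\eqref{main}. Suppose first that neither case
in~\eqref{cases} holds at~$\tau$. By \eqref{inH}, \eqref{path} and the continuity
of $Y$ at $\tau$, the tied houses w.h.p.\ switch in the order of decreasing
$Y_\rho(\tau)$. This order does not depend on the parity of~$n$.

In the first case in~\eqref{cases}, house $j$ is itself tied. For $t$ near $\tau$
we then have $t+u=X_j(t)-q_j+o(\al_n^3)$ in~\eqref{inH}, and
$Y_n(t)=z+\theta_n\zeta+(X_j(t)-q_j)\zeta$. Therefore
\[
x=\al_n(z+\theta_n\zeta)+\bigl(X_j(t)-q_j+\al_n\chi(t)\bigr)e_n+o(\al_n^3).
\]
Up to the error term, $x$ moves along a straight line with direction~$e_n$. Since
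the values~\eqref{ratios} are separated by a constant times $\al^2$, the tied houses
w.h.p.\ switch in the order $\pi^+$ for even $n$ and $\pi^-$ for odd~$n$.

In the second case the dual of house $j$ is tied. The same computation gives
$-\al_n(z+\theta_n\zeta)$ as the first term, so both orderings are reversed.
By~\eqref{selfdual} and the substitution $U_i\mapsto1-U_i$, this case makes the
same limiting contribution to~\eqref{main} as the first one.

Thus the limits of $\psi_{\Pi_n}v(S)$ along even and odd $n$ differ by
\[
2\,\E\bigl[\Gamma_{\om(\tau_j)}(S);\ K_j,\ A(\tau_j)\cap J=B\bigr],
\]
and this expression must vanish for all our $J$ and~$B$. By the Glivenko--Cantelli
theorem, $\tau_j$ is a.s.\ the asymptotic density of $A(\tau_j)$. In particular,
$A(\tau_j)$ is neither $\emptyset$ nor $\N$, so by enlarging $J$ we see that the
expression vanishes for $B=\emptyset$ and $B=J$ as well. Moreover, $\om(\tau_j)$ is
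a.s.\ a measurable function of $A(\tau_j)$. Hence $\Gamma_{\om(\tau_j)}(S)=0$ a.s.\
on~$K_j$. This holds for $S=I_1',\ldots,I_p'$, whose $\nu$-measures span $H$, and
$\Gamma_\om$ is a linear combination of the oceans. So $\Gamma_{\om(\tau_j)}=0$
a.s.\ on~$K_j$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Conditions (a)--(d) are unaffected by rescaling. If (a) fails, there is at most one
ocean and every local game is order-free. Assume (a), so that $r=2$ and $d=(1,1)$.
A function $u$ is then order-free if and only if
\[
u(\{1,2\})-u(\{1\})-u(\{2\})+u(\emptyset)=0.
\]
For $u=\bar v_{\om(t)}$ the left-hand side equals
\[
\tfrac12\bigl(\ind(X(t)=q)-\ind(X(t)=\mu(I)-q)\bigr),\qquad X:=(X_1,X_2).
\]
If (d) fails, this is identically zero. Assume (d). The points $q$ and $\mu(I)-q$
are then distinct and, by symmetry, are hit by $X$ with equal probabilities. So the
value fails to exist exactly when $X$ hits $q$ with positive probability. That
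implies (c), and by Theorem~\ref{T2} it implies~(b).

Conversely, let (b) hold, and let $q_j=x_j((t,A))$ for $j=1,2$. Choose $i_0$ such
that $a_{i1}=a_{i2}$ for $i>i_0$ and $\beta:=\sum_{i>i_0}a_{i1}<\min(t,1-t)$. By
Lemma~\ref{L1}(a), with probability at least $1-\beta$ there is a $\tau$ with
\[
\tau+\sum_{i>i_0}a_{i1}\ind(U_i\le\tau)=t+\sum_{i>i_0,\ i\in A}a_{i1},
\]
and necessarily $|\tau-t|\le\beta$. Independently of this, with positive
probability $U_i<t-\beta$ for all $i\le i_0$ in $A$ and $U_i>t+\beta$ for the other
$i\le i_0$. When both events occur, $X(\tau)=q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
A function of $Q$ that depends on at most one ocean is order-free, and so is a sum
of such functions. By Theorem~\ref{T1} and the symmetry $U_i\mapsto1-U_i$, the value
can therefore fail to exist only if, with positive probability, two houses $j$ and
$l$ with different oceans are tied at the same time. By Theorem~\ref{T2} they must be
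similar. Also $q_j-q_l$ must be one of the finitely many numbers
$\sum_{i\in A}(a_{ij}-a_{il})$, $A\subset\N$. This proves (ii) and sufficiency
in~(i). For necessity in (i), apply Corollary~\ref{C1} to two similar houses with
different oceans, taking $q_j=q_l\in(0,1/2)$.

In (iii), ties occur only at $t=1/2$. There $m(\bar v_\om,\pi)$ is the average of
the first and the last ocean in~$\pi$. If the oceans lie on a line, the only feasible
orderings run along that line in one direction or the other, and they give the same
average. Otherwise, take an edge of the convex hull of the oceans. A feasible
ordering can begin by running along this edge in either direction and then continue
in the same way. The two resulting orderings have the same last ocean and different
first ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $z_i:=(a_{i1}+a_{i2})/2$ and $b_i:=(a_{i1}-a_{i2})/2$, and discard the indices
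with $z_i=0$. Let
\[
Z(t):=t+\sum_i z_i\ind(U_i\le t),\qquad Y(t):=\sum_i b_i\ind(U_i\le t),\qquad
L:=Z(1).
\]
With $p_i:=Z(U_i-)$, the intervals $[p_i,p_i+z_i]$ are disjoint ``rods'' in $[0,L]$.
Call a level $x\in(0,L)$ {\em free} if it lies in none of them, and put
$y(x):=\sum_{p_i<x}b_i$. A free level has the form $x=Z(t)$, and then $y(x)=Y(t)$.
The free levels below $Z(t)$ have Lebesgue measure~$t$, so this correspondence
preserves Lebesgue measure. By (C), $\pr(Y(t)=Y(t'))=0$ for $0<t<t'<1$. Fubini's
theorem now shows that a.s.
\begin{equation}\label{null}
\bigl|\{(x,x'):\ x,x'\mbox{ are free},\ y(x)=y(x')\}\bigr|=0,
\end{equation}
where $|\cdot|$ denotes Lebesgue measure.

In view of Lemma~\ref{L1}(a), we must show that, for fixed $x_0\in(0,L)$ and $y_0$,
the event
\[
\Omega_0:=\{x_0\mbox{ is free},\ y(x_0)=y_0\}
\]
has probability zero. We will prove that \eqref{null} fails a.s.\ on~$\Omega_0$.

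Take two disjoint closed intervals of equal length in $(0,L)$, and call this pair
{\em clean} if its four endpoints are free. The associated {\em swap} exchanges, by
translation, the rods inside the two intervals if the pair is clean, and does nothing
otherwise. We claim that a swap preserves the law of~$\{p_i\}$.

To see this, keep only the first $n$ terms in the sum defining~$Z$. The vector of
positions of the $n$ rods is then uniformly distributed over all their disjoint
placements in $[0,1+z_1+\cdots+z_n]$. For large $n$ this segment contains both
intervals, and the swap is an involution of the set of placements that acts by
piecewise translations. So it preserves the law. As $n\to\infty$, the position of
each rod converges a.s.\ to~$p_i$. By Lemma~\ref{L1}(a), the end of a rod a.s.\
differs from the four endpoints. Also, the probability that a rod with index
$i>i_0$ covers one of them is at most $4\sum_{i>i_0}z_i$, uniformly in
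$n\le\infty$. Hence the indicator of cleanness converges in probability, and so do
the swapped positions. The claim follows.

Now fix $\delta>0$, $h\in(0,L)$ and $u\in[0,\delta)$. Consider all the pairs
\[
[x,x+\delta]\subset(0,x_0),\qquad [x+h,x+h+\delta]\subset(x_0,L),\qquad
x\in u+\delta\mathbb Z .
\]
Put $D_\delta(x):=y(x+\delta)-y(x)$, and let $M=M(u,h)\le L/\delta$ be the number of
clean pairs with $D_\delta(x)\ne D_\delta(x+h)$. Perform each of the corresponding
swaps independently with probability~$1/2$. This preserves the law of the rods, the
set of clean pairs and the number~$M$. Swapping a clean pair adds
$D_\delta(x+h)-D_\delta(x)$ to $y(x_0)$. So (C) gives
$\pr(\Omega_0,\,M\ge D)\le D^{-1/2}$ for all $D\ge1$, and therefore
\begin{equation}\label{EM}
\E[M;\Omega_0]\le2(L/\delta)^{1/2}.
\end{equation}

Let $F^-$ and $F^+$ be the sets of free levels below and above~$x_0$. On $\Omega_0$
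both have positive measure. Put $F^\pm_\delta:=F^\pm\cap(F^\pm-\delta)$. By the
continuity of translations in $L^1$, we have $|F^\pm\setminus F^\pm_\delta|\to0$ as
$\delta\to0$. Let
\[
N(\delta):=\bigl|\{(x,x')\in F^-_\delta\times F^+_\delta:
D_\delta(x)\ne D_\delta(x')\}\bigr|
=\int_0^L\!\!\int_0^\delta M(u,h)\,du\,dh .
\]
By~\eqref{EM}, $\E[N(\delta);\Omega_0]\le2L^{3/2}\delta^{1/2}$. Hence
$\int_0^1N(\delta)\delta^{-1}d\delta<\infty$ a.s.\ on~$\Omega_0$. Fix such a
realization. Then $N(2^{-n}\delta)\to0$ for almost every $\delta\in(1/2,1)$.

Take any such $\delta$ and put $\delta_n:=2^{-n}\delta$. By Fubini's theorem there
are numbers $c_n$, each of the form $D_{\delta_n}(x')$, such that the sets
\[
G_n:=\{x\in F^-_{\delta_n}:D_{\delta_n}(x)=c_n\}
\]
satisfy $|F^-\setminus G_n|\to0$. For large $n$ there is therefore a point
$x\in G_n\cap G_{n+1}$ with $x+\delta_{n+1}\in G_{n+1}$, and so
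\[
c_n=D_{\delta_{n+1}}(x)+D_{\delta_{n+1}}(x+\delta_{n+1})=2c_{n+1}.
\]
Thus $c_n/\delta_n$ is eventually constant. On the other hand, a rod lying between
two free levels at distance $\delta_n$ has length at most $\delta_n$. Consequently,
\[
|c_n|\,|G_n|\le\int_{F^-_{\delta_n}}|D_{\delta_n}(x)|\,dx
\le\delta_n\sum_{i:\,z_i\le\delta_n}|b_i|=o(\delta_n).
\]
It follows that $c_n=0$ for all large~$n$.

So, for almost every $\delta\in(1/2,1)$, there is an $n$ for which the levels $x$ and
$x+2^{-n}\delta$ are free and have the same value of $y$, for a set of $x$ of
positive measure. The set in~\eqref{null} then has positive planar measure.
Therefore $\pr(\Omega_0)=0$.
\end{proof}

\end{document}
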